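\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\PP}{\mathcal P}
\newcommand{\B}{\mathcal B}
\newcommand{\GG}{\mathbb G}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\var}{var}

\begin{document}
\title{Private data synthesis for large samples\\ without a correct synthesis model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The variance estimator $T_s$ of Raab, Nowok and Dibben allows inference from a single synthetic data set, provided that the synthesis model is correct. We remove this assumption. We construct one differentially private synthesis for which $T_s$ is valid for every regular analysis based on a Donsker class, or on any of a countable list of such classes. The population need only have a bounded density with respect to a reference distribution. A balanced version of the synthesis removes the variance inflation altogether. We also find the limits of such results. For means of $t$-smooth functions of $d$ variables, uniformly valid private synthesis is possible exactly when $t>d/2$. For $T_s$ to be valid for all bounded means, almost all the synthetic records must, for some observed data, be exact copies of real ones.
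\end{abstract}

\section{Introduction and background}

\subsection{Synthetic data for disclosure control}

An agency holding $n$ confidential records releases $M$ artificial data sets, each of $k$ records. An analyst interested in a population quantity $Q$ treats the $l$th set as real and obtains an estimate $q^{(l)}$ and a variance estimate $v^{(l)}$. Let $\bar q_M$ and $\bar v_M$ be their averages. Raab, Nowok and Dibben \cite{RND} showed that, when the records are drawn from a fitted model, the variance of $\bar q_M$ in large samples is estimated by
\[
T_s=\bar v_M\,(k/n+1/M),
\]
even if $M=1$. Their result needs the Synthesising Distribution Assumption (SDA), that the population belongs to the model used for synthesis. They stress that it will rarely hold. In their example, an interaction left out of a parametric synthesis model vanishes from the synthetic data.

Ideally one release would protect the records and make $T_s$ valid for every population and every analysis. We show that this is impossible, and that it becomes possible once the analyses are restricted in the way that is already usual in large-sample theory for real data.

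\subsection{Review of methodology for inference from synthetic data}

The combining rules in \cite{RRR,RND} and the exact results of Klein and Sinha \cite{KS} assume a correct model. Awan and Cai \cite{AC} remove the variance inflation for an efficient estimator, with differential privacy if required, but also within a correct parametric model.

Decruyenaere et al.\ \cite{Dec} recover $T_s$ for flexible generators by correcting the synthetic data for a chosen estimand. They need remainder terms to be negligible, which generally means that nuisance functions are estimated at a rate faster than $n^{-1/4}$. Wang et al.\ \cite{WZZL} show that a generator can converge to the population while a semiparametric regression estimate remains inconsistent, and give remedies for that estimand. Neither paper gives a privacy guarantee.

Work on private query release treats many statistics at once. For $T_s$ to apply, the error added to the observed means should be $o(n^{-1/2})$. Fitzsimons \cite{Fitz} obtains the optimal worst-case error under pure privacy, of order $\{\log N\log J/(\eps n)\}^{1/2}$ for $J$ bounded queries on $N$ possible records. This is not small enough. The same is true of the bounds in \cite{HRS,BSV}, which use a reference distribution as we do. Ding, He and Zhu \cite{DHZ} obtain error $n^{-\min(1,t/d)}$, up to a logarithm, for $t$-smooth functions on a cube under approximate privacy. This is small enough when $t>d/2$, but it excludes discontinuous and unbounded functions. We know of no earlier result giving error $o(n^{-1/2})$ for general Donsker classes, under either form of privacy.

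Several of our ingredients are known. Sampling from a posterior with bounded likelihood ratios is private \cite{Dim,WFS}. Projecting noisy answers onto a set of distributions is a standard step \cite{NTZ}. Without privacy, estimates of a distribution that are efficient for many functionals at once are studied in \cite{BR}, and limit theorems beyond Donsker classes in \cite{RW}. The main new step, Lemma \ref{lem:post}, combines posterior sampling with the minimax theorem and Talagrand's comparison theorem.

\subsection{Structure of this paper}

Section \ref{sec:inf} constructs the synthesising distribution (Theorem \ref{thm:gen}) and derives the variance estimators (Theorem \ref{thm:var}). Section \ref{sec:limits} proves the smoothness threshold (Theorem \ref{thm:smooth}) and the result on copying (Theorem \ref{thm:copy}). Section \ref{sec:ex} gives an example, and Section \ref{sec:sum} states what remains open. Two routine inequalities are proved in the Appendix.

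\section{Inference from synthetic data}\label{sec:inf}

\subsection{Notation and assumptions}

The observed records $Y_1,\dots,Y_n$ are independent draws from a distribution $P$ on a standard Borel space, and $P_n$ is their empirical distribution. We write $Rf=\int f\,dR$ and $\|R\|_\F=\sup_{f\in\F}|Rf|$. Throughout, $M$ is fixed and $k/n\to\kappa\in(0,\infty)$. The letter $K$ denotes an absolute constant unless stated otherwise.

A randomised procedure is \emph{$(\eps,\delta)$-private} if changing one record can raise the probability of an event from $x$ to at most $e^\eps x+\delta$. It is \emph{$\eps$-private} if $\delta=0$. Privacy parameters add under composition and are unaffected by post-processing \cite{DR}.

The synthesiser fixes a reference distribution $\mu$ before seeing the data. Let $\|\cdot\|$ be the norm of $L^2(\mu)$ and, for integers $C\ge1$, let
\[
\PP_C=\{\text{distributions }P:\ P\le C\mu\}.
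\]
Let $W$ be the centred Gaussian process with covariance $\mu(fg)$, and put $w(\G)=E\sup_{g\in\G}|W(g)|$. Let $\GG_P$ be the centred Gaussian process with covariance $P(fg)-Pf\,Pg$, and put $\F^\eta=\{f-g:f,g\in\F,\ \|f-g\|\le\eta\}$.

Classes denoted by $\F$ are bounded in $L^2(\mu)$. Such a class is \emph{pregaussian} if $\GG_\mu$ has a version with bounded, uniformly continuous paths on $\F$. Equivalently, $\F$ is totally bounded and $w(\F^\eta)\to0$ as $\eta\to0$. It is \emph{Donsker} if $\sqrt n(\mu_n-\mu)$ converges weakly to this version in $\ell^\infty(\F)$, where $\mu_n$ is the empirical distribution of a sample from $\mu$. Donsker classes are therefore pregaussian, and they satisfy
\begin{equation}\label{eq:donsker}
\lim_{\eta\to0}\ \limsup_{n\to\infty}\ \sqrt n\,E\|\mu_n-\mu\|_{\F^\eta}=0
\end{equation}
\cite[Corollary 2.3.12]{VW}. For Donsker classes we make the usual assumption that suprema of empirical and symmetrised processes are measurable.

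We use three facts about processes $X_g$ that are centred and linear in $g\in L^2(\mu)$; see \cite[Section 2.4]{Tal} and \cite[Chapters 7 and 8]{Ver}.
\begin{itemize}
\item \emph{Sudakov.} If $w(\G)<\infty$ then $\G$ is totally bounded.
\item \emph{Sudakov--Fernique.} If $X$ is Gaussian and $\var X_g\le a^2\|g\|^2$ for all $g$, then $E\sup_\G|X_g|\le a\,w(\G)$.
\item \emph{Talagrand's comparison theorem.} If $\Pr(|X_g|>au\|g\|)\le4e^{-u^2}$ for all $g$ and all $u>0$, then $E\sup_\G|X_g|\le Ka\,w(\G)$.
\end{itemize}

The synthesiser also fixes a list $\F_1,\F_2,\dots$ of pregaussian classes. We make the following assumptions in place of the SDA.
\begin{enumerate}
\item $P\in\PP_C$ for some $C$, which the synthesiser need not know.
\item The analysis is \emph{regular} at $P$, in the following sense. There is a Donsker class $\F$ contained in some $\F_i$, and a class $\mathcal H$ with finite $L^1(\mu)$ bracketing numbers. For a data set of size $k$ with empirical distribution $S$, the statistics $q$ and $v$ are functions of $k$ and $(Sf)_{f\in\F\cup\mathcal H}$. Whenever a sequence of data sets has $\|S-P\|_{\mathcal H}\to0$ and $\sqrt k(S-P)\to g$ uniformly on $\F$, with $g$ uniformly continuous, we have
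\[
\sqrt k(q-Q)\to\Lambda(g),\qquad kv\to\sigma^2 .
\]
Here $\Lambda$ is a continuous linear functional and $\sigma^2=\var\Lambda(\GG_P)>0$.
\end{enumerate}
Assumption 2 is the usual empirical-process justification of the analysis for real data. It covers Hadamard differentiable statistics and solutions of estimating equations, with sandwich variance estimates, under their standard conditions \cite[Chapters 3.3 and 3.9]{VW}. It also covers the mean of any $f\in\F_i$ with positive variance, on taking $\F=\{f\}$ and $\mathcal H=\{f^2\}$.

\subsection{Private estimation with error of order $n^{-1/2}$}

\begin{lemma}\label{lem:post}
Let $w(\G)<\infty$ and $0<\eps\le1$. For all $n$ and $C$ there is an $\eps$-private random distribution $\tilde P\in\PP_C$, taking finitely many values, such that
\[
\sup_{P\in\PP_C}E\|\tilde P-P\|_\G\le \frac{KC\,w(\G)}{\eps\sqrt n}.
\]
\end{lemma}

\begin{proof}
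We may suppose that $w(\G)>0$. Put $\zeta=w(\G)/(C\sqrt n)$.

\emph{Reduction to a prior.} As $\G$ is totally bounded, there is a finite partition $\mathcal A$, with cells of positive $\mu$-measure, such that $\|g-E_\mu(g|\mathcal A)\|\le\zeta$ for all $g\in\G$. Averaging the density of $P\in\PP_C$ over each cell leaves the cell probabilities unchanged and moves $P$ by at most $C\zeta$ in $\|\cdot\|_\G$. We shall use only the cell labels of the records. It is therefore enough to treat the set $\mathcal D\subset\PP_C$ of distributions whose densities are constant on cells.

Let $\mathcal N$ be a finite $\zeta$-net of $\mathcal D$ for $\|\cdot\|_\G$. The $\eps$-private procedures from strings of labels to $\mathcal N$ form a compact convex set of stochastic matrices, and the risk is linear in the matrix. By the minimax theorem \cite{Sion}, it suffices to find, for each finitely supported prior $\Pi$ on $\mathcal D$, one such procedure whose $\Pi$-average risk satisfies the bound.

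\emph{The procedure.} Put $\gamma=\eps/(8C)$. Keep each record independently with probability $\gamma$, and otherwise replace it by a draw from $\mu$. The modified records $Y_i'$ have distribution $P'=(1-\gamma)\mu+\gamma P$, whose density lies in
\[
[1-\gamma,\,1+\gamma C]\subset[e^{-\eps/4},e^{\eps/4}].
\]
Draw $P^*$ from the posterior distribution of $P$ given the modified records, and round it to $\mathcal N$.

Changing one modified record multiplies every likelihood by a factor between $e^{-\eps/2}$ and $e^{\eps/2}$. It therefore multiplies every posterior probability by at most $e^\eps$. For each fixed choice of replacements, changing one observed record changes at most one modified record. So the procedure is $\eps$-private.

\emph{Its risk.} Fix $g$ with $\|g\|>0$ and fix $u>0$. Put $b=\sqrt n\|g\|/u$, and let $T$ be the average of $g(Y_i')1\{|g(Y_i')|\le b\}$. Since $P'\le2\mu$, the bias of $T$ for $P'g$ is at most $2\|g\|^2/b=2u\|g\|/\sqrt n$. The centred summands are bounded by $2b$ and have variance at most $2\|g\|^2$. Bernstein's inequality bounds the probability that $|T-ET|>3u\|g\|/\sqrt n$ by $2e^{-9u^2/8}$. Hence
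\[
\Pr\big(|T-P'g|>5u\|g\|/\sqrt n\big)\le2e^{-u^2}.
\]
Now let $P$ be drawn from $\Pi$. Given the modified records, $P$ and $P^*$ are independent and identically distributed. The same inequality therefore holds with $(P^*)'$ in place of $P'$. As $(P^*)'-P'=\gamma(P^*-P)$, we obtain
\[
\Pr\Big(|(P^*-P)g|>\frac{10\,u\|g\|}{\gamma\sqrt n}\Big)\le4e^{-u^2}.
\]
The process $(P^*-P)g$ is centred and linear in $g$. Talagrand's comparison theorem gives $E\|P^*-P\|_\G\le Kw(\G)/(\gamma\sqrt n)$, and rounding adds at most $\zeta$.
\end{proof}

\subsection{A synthesising distribution that needs no model}\label{sec:gen}

The error in Lemma \ref{lem:post} has the same order as the sampling error, whereas we need the cost of privacy to be of smaller order. We therefore apply the lemma only to residuals from a fine partition, and obtain the rest from a noisy table of counts.

\begin{theorem}\label{thm:gen}
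Let $\F_1,\F_2,\dots$ be pregaussian and let $0<\eps\le1$. There is a sequence of $\eps$-private random distributions $\hat P$ such that, for every $C$, every $P\in\PP_C$ and every $i$:
\begin{enumerate}
\item[(a)] $\Pr(\hat P\in\PP_{2C})\to1$, and $\hat Ph\to Ph$ in probability for each $h\in L^1(\mu)$;
\item[(b)] $\sqrt n(\hat Pf-P_nf)\to0$ in probability for each $f\in\F_i$;
\item[(c)] $\sqrt n(\hat P-P)$ converges weakly in $\ell^\infty(\F_i)$ to a uniformly continuous version of $\GG_P$.
\end{enumerate}
\end{theorem}

Statement (c) with $P=\mu$ itself implies that $\F_i$ is pregaussian. Thus (c) is attainable privately for exactly the classes for which it is attainable at all.

\begin{proof}
\emph{Preliminaries.} Add to the list, as singleton classes, the indicators of a countable algebra that generates the Borel sets. Choose $c_i>0$ with $\sum c_iw(\F_i)<\infty$ and put $\F^*=\bigcup c_i\F_i$. Then $w(\F^*)<\infty$, and it suffices to prove (b) and (c) for $\F^*$.

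Take finite partitions $\B_1,\B_2,\dots$ with cells of positive $\mu$-measure which, up to null sets, are nested and generate the Borel sets. Write $E_j=E_\mu(\cdot|\B_j)$ and $\G_j=(I-E_j)\F^*$. We claim that $w(\G_j)\to0$. If $f_1,\dots,f_N$ is an $\eta$-net of $\F_i$, then Sudakov--Fernique gives
\[
w\big((I-E_j)\F_i\big)\le\sum_{r\le N}\|f_r-E_jf_r\|+w(\F_i^\eta).
\]
The left side therefore tends to zero as $j\to\infty$. It is also at most $w(\F_i)$, so the claim follows by dominated convergence in $i$. Passing to a subsequence, we may suppose that $w(\G_j)\le j^{-4}$.

Let $m_j$ be the number of cells of $\B_j$, and let $A_j=\max(1,\sup_{f\in\F^*}\|E_jf\|_\infty)$, which is finite and nondecreasing in $j$. Let $j=j(n)$ be the largest integer with
\begin{equation}\label{eq:j}
j\,m_jA_j\le n^{1/16}.
\end{equation}
Then $j(n)\to\infty$. For the finitely many $n$ with no such $j$, put $\hat P=\mu$.

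\emph{Construction.} There are three steps.
\begin{enumerate}
\item For $B\in\B_j$ put $\hat\pi_B=P_n(B)+L_B/n$. The $L_B$ are independent integers with $\Pr(L_B=x)\propto\exp\{-\eps|x|/(4j)\}$, so that $E|L_B|\le4j/\eps$.
\item Obtain $\tilde P$ from Lemma \ref{lem:post}, with class $\G_j$, density bound $j$ and privacy parameter $\eps/(2j)$.
\item For $f\in\F^*$ put
\[
a(f)=\sum_B\hat\pi_B\,\mu(f|B)+\tilde P(f-E_jf).
\]
Find the least $c$ for which some $R\in\PP_c$ satisfies
\begin{equation}\label{eq:fit}
\sup_{f\in\F^*}|Rf-a(f)|\le 1/(j\sqrt n),
\end{equation}
and let $\hat P$ be such an $R$. If there is none, put $\hat P=\mu$.
\end{enumerate}
Steps 1 and 2 are each $\eps/(2j)$-private. Their output takes countably many values, so any rule of choice in step 3 is measurable. Hence $\hat P$ is $\eps/j$-private, which is more than we claimed.

\emph{Accuracy of $a$.} Fix $P\in\PP_C$, take $n$ so large that $j\ge C$, and put $a_0(f)=Pf+(P_n-P)E_jf$. Then
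\[
a(f)-a_0(f)=n^{-1}\sum_BL_B\,\mu(f|B)+(\tilde P-P)(f-E_jf).
\]
By Lemma \ref{lem:post} and \eqref{eq:j},
\begin{equation}\label{eq:a}
E\sup_{\F^*}|a-a_0|\le\frac{4jm_jA_j}{\eps n}+\frac{K}{\eps j^2\sqrt n}=o\Big(\frac1{j\sqrt n}\Big).
\end{equation}

\emph{A distribution that satisfies \eqref{eq:fit}.} Write $\pi_B=P(B)$ and $\xi_B=P_n(B)-\pi_B$. Call $B$ \emph{heavy} if $\pi_B\ge n^{-1/4}$ and \emph{light} otherwise. Put $D=\sum_{\rm heavy}|\xi_B|/\pi_B$. Since $E|\xi_B|\le(\pi_B/n)^{1/2}$,
\begin{equation}\label{eq:cells}
ED\le m_jn^{-3/8}\to0,\qquad A_j\,E\sum_{\rm light}|\xi_B|\le A_jm_jn^{-5/8}\le j^{-1}n^{-9/16}.
\end{equation}
Define
\[
R=P+\sum_{\rm heavy}\xi_B\{P(\cdot|B)-P\}.
\]
This has total mass one and $|dR/dP-1|\le2D$. So $R\in\PP_{2C}$ with probability tending to one. Writing $r=f-E_jf$ and using $\sum_B\xi_B=0$, we find
\[
Rf-a_0(f)=\sum_{\rm heavy}\xi_B\{P(r|B)-Pr\}-\sum_{\rm light}\xi_B\{\mu(f|B)-PE_jf\}.
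\]
We have $\sum_{\rm heavy}\pi_B\{P(r|B)-Pr\}^2\le C\|r\|^2$. By Lemma \ref{lem:multi} in the Appendix, the supremum of the first sum has expectation $O(j^{-4}n^{-1/2})$. By \eqref{eq:cells}, that of the second has expectation at most $2j^{-1}n^{-9/16}$.

With \eqref{eq:a}, this shows that $R$ satisfies \eqref{eq:fit} with probability tending to one. Because $c$ was chosen least, it follows that $\Pr(\hat P\in\PP_{2C})\to1$ and
\begin{equation}\label{eq:lin}
\sup_{f\in\F^*}\sqrt n\,\big|(\hat P-P)f-(P_n-P)E_jf\big|\to0\quad\text{in probability}.
\end{equation}

\emph{Conclusions.} The variance of $\sqrt n(P_n-P)(f-E_jf)$ is at most $C\|f-E_jf\|^2\to0$, so \eqref{eq:lin} gives (b). In particular $\hat Ph\to Ph$ for simple functions $h$ over the generating algebra. These are dense in $L^1(\mu)$, and (a) follows from the bounds $P,\hat P\le2C\mu$.

For (c), fix $i$ and let $j\ge i$. Then
\[
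(P_n-P)(E_jf-E_if)=\sum_{B\in\B_j}\xi_B\,\mu(f-E_if|B).
\]
Apply Lemma \ref{lem:multi} to the heavy cells, with class $\G_i$ and $\alpha_B(g)=\mu(g|B)$, and apply \eqref{eq:cells} to the light cells. This gives
\[
\limsup_{n\to\infty}E\sup_{f\in\F^*}\sqrt n\,|(P_n-P)(E_jf-E_if)|\le K\sqrt C\,i^{-4}.
\]
For fixed $i$, the multinomial central limit theorem shows that $\sqrt n(P_n-P)E_if$ converges weakly to $\GG_P(E_if)$. By Sudakov--Fernique, $E\sup_{\F^*}|\GG_P(f-E_if)|\le\sqrt C\,i^{-4}$. All these processes lie in the separable space of continuous functions on the compact closure of $\F^*$. Letting $n\to\infty$ and then $i\to\infty$, we obtain (c) from \eqref{eq:lin} and the approximation theorem for weak convergence \cite[Theorem 3.2]{Bill}.
\end{proof}

\subsection{Variance estimators for completely synthesised data}

We consider two ways of drawing a synthetic data set from $\hat P$. In both, the $M$ sets are independent given $\hat P$, and the whole release is $\eps$-private.

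\emph{Independent synthesis} takes $k$ independent draws from $\hat P$, as in \cite{RND}. \emph{Balanced synthesis} is stratified sampling from $\hat P$. The cells of $\B_j$ are laid along $[0,1]$ as intervals of lengths $\hat P(B)$. Independently for each $r=1,\dots,k$, a uniform point of $((r-1)/k,r/k)$ selects a cell $B$, and record $r$ is drawn from $\hat P(\cdot|B)$.

\begin{theorem}\label{thm:var}
Suppose that Assumptions 1 and 2 hold, and let $\hat Q$ be the analyst's estimate computed from the observed data.
\begin{enumerate}
\item[(a)] Under independent synthesis, $(\bar q_M-Q)/\sqrt{T_s}$ converges in distribution to $N(0,1)$.
\item[(b)] Under balanced synthesis, $\sqrt n(\bar q_M-\hat Q)\to0$ in probability, and $(\bar q_M-Q)/\sqrt{T_b}$ converges in distribution to $N(0,1)$, where
\[
T_b=\bar v_M\,k/n .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $S^{(l)}$ be the empirical distribution of the $l$th set and put $X^{(l)}=\sqrt k(S^{(l)}-\hat P)$. Condition on the observed data and on $\hat P$. By Theorem \ref{thm:gen}(a) we may suppose that $\hat P\le2C\mu$.

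Under either scheme the records of a set are independent, and their distributions sum to $k\hat P\le2Ck\mu$. Lemma \ref{lem:comp} in the Appendix and \eqref{eq:donsker} show that $X^{(l)}$ is asymptotically equicontinuous on $\F$, uniformly in $\hat P$. The same argument applies to $\sqrt n(P_n-P)$. With Theorem \ref{thm:gen}(b) and (c), this gives
\begin{equation}\label{eq:unif}
\sqrt n\,\|\hat P-P_n\|_\F\to0\quad\text{in probability}.
\end{equation}
For $h\in L^1(\mu)$, truncation at a level $b$ gives
\[
E|S^{(l)}h-\hat Ph|\le b/\sqrt k+4C\mu(|h|1\{|h|>b\}).
\]
Hence $S^{(l)}h\to Ph$ in probability. Applying this to the endpoints of finitely many brackets gives $\|S^{(l)}-P\|_{\mathcal H}\to0$ in probability. The same holds for $P_n$.

(a) The conditional covariances of $X^{(l)}$ converge to those of $\GG_P$ by Theorem \ref{thm:gen}(a). Lindeberg's condition holds because $\hat P\le2C\mu$. So, conditionally, the $X^{(l)}$ converge to independent copies $\GG_P^{(l)}$ of $\GG_P$. This limit does not depend on the conditioning. It is therefore independent of the limit in Theorem \ref{thm:gen}(c), and jointly in $l$,
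\[
\sqrt k(S^{(l)}-P)\ \Rightarrow\ \sqrt\kappa\,\GG_P+\GG_P^{(l)}\quad\text{in }\ell^\infty(\F).
\]
By Assumption 2 and the extended continuous mapping theorem \cite[Theorem 1.11.1]{VW}, we have $k\bar v_M\to\sigma^2$ in probability. Also, $\sqrt n(\bar q_M-Q)$ is asymptotically Normal with mean zero and variance $\sigma^2\{1+1/(\kappa M)\}$. This variance is the limit of $nT_s$.

(b) Let $f\in\F^*$. For all but at most $m_j$ of the records the cell is not random, and for these $E_jf$ is constant. So the conditional variance of $X^{(l)}f$ is at most
\[
2m_jA_j^2/k+4C\|f-E_jf\|^2,
\]
which tends to zero by \eqref{eq:j}. Its conditional mean is zero. Equicontinuity now gives $\|X^{(l)}\|_\F\to0$, and \eqref{eq:unif} gives $\sqrt n\|S^{(l)}-P_n\|_\F\to0$, both in probability.

By Assumption 2, $\sqrt n(q^{(l)}-Q)$ and $\sqrt n(\hat Q-Q)$ converge jointly to the same variable $\Lambda(\GG_P)$. Finally, $nT_b=k\bar v_M\to\sigma^2$.
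\end{proof}

\subsection{Summary}

The estimator $T_s$ is valid without the SDA, for a private release that is not tailored to any estimand. Balanced synthesis does better. With $M=1$ it attains the variance of the observed-data estimate, which independent synthesis with $k$ of order $n$ approaches only as $M\to\infty$. When $M=1$ and $k=n$, the variance is halved and the analyst may treat the synthetic data as real.

Assumption 1 cannot simply be deleted. Under $\eps$-privacy the output distributions for all data sets of size $n$ are mutually absolutely continuous. So there is a countable set, not depending on the data or on $n$, outside which no point has positive probability of being released. If $P$ has an atom outside this set, its mass is almost surely estimated as zero, although the indicators of single points of $[0,1]$ form a Donsker class.

\section{Utility and disclosure risk for synthetic data}\label{sec:limits}

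Theorem \ref{thm:gen}(c) concerns a whole class simultaneously. One might hope that far larger classes are possible if each interval need only be valid separately. We examine this for the simplest analysis, the mean $Q=Pf$, with $q=Sf$ and $v=\{Sf^2-(Sf)^2\}/(k-1)$.

Fix a Normal quantile $z$. By \emph{coverage} we mean the probability that $Pf$ lies in $\bar q_M\pm z\sqrt{T_s}$. For large $n$,
\begin{equation}\label{eq:width}
z\sqrt{T_s}\le L\|f\|_\infty/\sqrt n,
\end{equation}
where $L$ depends only on $z$ and $\kappa$. In this section $\mu$ is Lebesgue measure on the unit cube, and $S$ is the empirical distribution of all $Mk$ released records, so that $\bar q_M=Sf$. The negative results allow arbitrary dependence between these records.

\subsection{The exact amount of smoothness required}

Let $\mathcal C^t$ be the unit H\"older ball of order $t>0$ on $[0,1]^d$. Its members have all derivatives of order less than $t$ bounded by one, and the highest of these are H\"older continuous with exponent $t+1-\lceil t\rceil$ and constant one. This class is Donsker when $t>d/2$ \cite[Section 2.7.1]{VW}.

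\begin{theorem}\label{thm:smooth}
Fix $\eps>0$.
\begin{enumerate}
\item[(a)] Let $t>d/2$. There is an $\eps$-private synthesis such that, for each $c>0$, the coverage tends to its nominal value uniformly over all distributions $P$ on $[0,1]^d$ and all $f\in\mathcal C^t$ with $\var_Pf\ge c$.
\item[(b)] Let $t\le d/2$, $n\delta_n\to0$ and $\eta>0$. There is $c>0$ such that, for every $(\eps,\delta_n)$-private synthesis and all large $n$, the coverage is at most $1/2+\eta$ for some $P\in\PP_2$ and some $f\in\mathcal C^t$ with $\var_Pf\ge c$.
\end{enumerate}
\end{theorem}

Part (a) makes no assumption on $P$. Its construction is a higher-order relative of those in \cite{HVZ}, and it gives the rate of \cite{DHZ}, up to logarithms, under pure privacy. Part (b) uses a hypercube of alternatives, as in \cite{ASZ,DHZ}. The lower bound in \cite{DHZ} concerns the largest error over the class, which is not enough to show that an individual interval fails.

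\begin{proof}[Proof of (a)]
Here $K$ may depend on $d$, $t$ and $\eps$. Round the records to a grid of mesh at most $n^{-1/\min(t,1)}$. This changes each $P_nf$ by at most $K/n$.

Choose $J$ with $n\le2^{Jd}<2^dn$. For $0\le i\le J$, each dyadic cube $B$ of side $2^{-i}$ with lower corner $y_B$, and each multi-index $|a|<t$, put
\[
\phi_{B,a}(y)=1_B(y)\{2^i(y-y_B)\}^a .
\]
Changing one record changes the vector $(P_n\phi_{B,a})$ by at most $K(J+1)/n$ in $\ell^1$ norm. Adding independent Laplace noise of scale $K(J+1)/n$ therefore makes it $\eps$-private. Let $\hat P$ be a distribution on the grid whose vector $(\hat P\phi_{B,a})$ is nearest to the noisy one in the norm
\[
\|x\|_*=\sum_{i=0}^J2^{-it}\sum_{B\text{ of side }2^{-i}}\ \sum_a|x_{B,a}|.
\]
The rounded data are a candidate. So the distance between their vector and that of $\hat P$ is at most twice the norm of the noise.

For $f\in\mathcal C^t$, let $f_i$ equal the Taylor polynomial of $f$ at $y_B$ on each cube of side $2^{-i}$, and let $f_{-1}=0$. Then $\|f-f_i\|_\infty\le K2^{-it}$. Hence $f_i-f_{i-1}$ is a combination of the $\phi_{B,a}$ of level $i$, with coefficients at most $K2^{-it}$. It follows that, for every data set,
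\[
E\|\hat P-P_n\|_{\mathcal C^t}\le Kn^{-t/d}+\frac{K(J+1)}n\sum_{i=0}^J2^{i(d-t)}
=O\big(n^{-\min(1,t/d)}\log^2n\big)=o(n^{-1/2}).
\]

Draw the synthetic records independently from $\hat P$. As $f^2$ lies in $K\mathcal C^t$, both $\var_{\hat P}f$ and $k\bar v_M$ are consistent for $\var_Pf$, uniformly in $P$ and $f$. Also, uniformly,
\[
\sqrt n(\bar q_M-Pf)=\sqrt n(P_n-P)f+\sqrt n(S-\hat P)f+o_P(1).
\]
Apply the Berry--Esseen theorem to the first term, and to the second conditionally on the data and $\hat P$. This gives (a).
\end{proof}

\begin{proof}[Proof of (b)]
Take a smooth nonzero $\psi$, supported in the open unit cube, with $|\psi|\le1$ and $\int\psi=\int y_1\psi=0$. Put $b=\frac12\int\psi^2$. Let $\lambda\ge1$ be a constant to be chosen. Divide $[0,1]^d$ into $m$ equal cubes, where $\lambda n\le m\le2^d\lambda n$, and let $\psi_i$ be the rescaled copy of $\psi$ on cube $i$.

For independent fair signs $s,\theta_1,\dots,\theta_m$, put
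\[
\Psi=\sum_i\theta_i\psi_i,\qquad \frac{dP}{d\mu}=1+\frac\Psi2,\qquad f=s\alpha\Big(y_1-\frac12\Big)+\beta\Psi,\qquad\beta=c_1m^{-1/2}.
\]
Since $t\le d/2$, we have $f\in\mathcal C^t$ if $\alpha\le1/2$ and $c_1=c_1(\psi,d,t)$ is small enough. Also $Pf=\beta b$ and $\var_Pf\ge\alpha^2/24$. Fix $\alpha>0$ with $2L\alpha\le c_1b(2^d\lambda)^{-1/2}$. For large $n$ the half-width \eqref{eq:width} is then at most $\beta b/2$, so the interval can cover $Pf$ only if
\begin{equation}\label{eq:cover}
Sf\ge\beta b/2 .
\end{equation}

We show that $S$ carries too little information about $\theta$ for this to be likely. Fix $i$ and all signs other than $\theta_i$. Let $P_\pm$ be the two possible populations, and $E_\pm$ the corresponding expectations. The populations agree outside cube $i$, which has probability $1/m$ under both.

For a function $0\le h\le1$ of $S$, let $H_r$ be its expectation when the first $r$ records come from $P_+$ and the rest from $P_-$. By privacy, the expectation of $h$ in the $r$th experiment, given that record $r$ lies in cube $i$, is at most $e^\eps H_{r-1}+\delta_n$. Hence $H_r\le H_{r-1}+(e^\eps H_{r-1}+\delta_n)/m$. With $\tau=e^\eps/\lambda$, iteration gives
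\begin{equation}\label{eq:hyb}
E_+h\le e^\tau(E_-h+n\delta_n/m),
\end{equation}
and the same holds with $+$ and $-$ interchanged.

Put $a_i=S\psi_i$, so that $\sum|a_i|\le1$, and let $\rho_i=E(\theta_i\mid S,(\theta_r)_{r\ne i})$. Apply \eqref{eq:hyb} to the positive and negative parts of $h=|a_i|\,\mathrm{sign}(\rho_i)$. This gives
\[
E|a_i\rho_i|=E(\theta_ih)\le(e^\tau-1)E|a_i|+e^\tau n\delta_n/m .
\]

Given $S$, generate $\theta_1,\dots,\theta_m$ in turn from independent uniform variables $U_i$, setting $\theta_i=1$ when $U_i\le\Pr(\theta_i=1\mid S,\theta_1,\dots,\theta_{i-1})$. Set $\theta_i'=1$ when $U_i\le1/2$, and $\theta_i'=-1$ otherwise. The $\theta_i'$ are independent fair signs, independent of $S$. By Jensen's inequality, $E(|\theta_i-\theta_i'|\mid S)\le E(|\rho_i|\mid S)$. Therefore
\[
E\Big|\sum_ia_i(\theta_i-\theta_i')\Big|\le e^\tau-1+e^\tau n\delta_n .
\]
If \eqref{eq:cover} holds, then either $s\alpha S(y_1-\frac12)+\beta\sum a_i\theta_i'>0$ or $\sum a_i(\theta_i-\theta_i')\ge b/2$. The variable in the first event is symmetric. So the coverage, averaged over the signs, is at most
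\[
\tfrac12+(2/b)(e^\tau-1+e^\tau n\delta_n).
\]
Take $\lambda$ large and $c=\alpha^2/24$.
\end{proof}

\subsection{Validity for every analysis forces copying}

We now drop differential privacy and ask only that the release should not consist almost entirely of real records. Validity for all bounded means is still impossible, even for one fixed population and one fixed function.

\begin{theorem}\label{thm:copy}
Let $d=1$. Consider any synthesis in which, for every observed data set, at least a fraction $u_n$ of the released records differ from all the observed records. If $\sqrt n\,u_n\to\infty$, there are a fixed $P\in\PP_2$ and a fixed bounded Borel function $f$, with $\var_Pf>0$, for which the lower limit of the coverage is at most $1/2$.
\end{theorem}

The order $n^{-1/2}$ is sharp. If we resample the observed records and then replace a fraction $o(n^{-1/2})$ of them arbitrarily, $T_s$ remains valid for every $P$ and every bounded $f$ with positive variance.

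\begin{proof}
Put $\gamma_l=2^{-l-1}$ for $l\ge1$. Choose sample sizes $n_1<n_2<\cdots$ such that
\[
\rho_l=L/(\gamma_l^2\,u_{n_l}\sqrt{n_l})\to0 .
\]
Next choose integers $b_1<b_2<\cdots$ as follows. Call the outcome at sample size $n_l$ \emph{good} if the observed records are distinct and no two distinct values, observed or released, share their first $b_l-1$ binary digits. Take $b_l$ so large that, for the population $\mu$, the outcome is good except with probability $4^{-n_l}$. For any $P\in\PP_2$ it is then good except with probability $2^{-n_l}$.

Let $s_l$ and $\theta_{l,x}$ be independent fair signs, where $x$ runs over the binary strings of length $b_l-1$. If $y$ begins with $x$, put $\Psi_l(y)=\pm\theta_{l,x}$ according as digit $b_l$ of $y$ is $0$ or $1$. For every choice of signs, the functions $\Psi_l$ are independent fair signs under $\mu$. Define
\[
\frac{dP}{d\mu}=\prod_l(1+\gamma_l\Psi_l)\le e^{1/2},\qquad f=\sum_ls_l\gamma_l\Psi_l .
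\]
Under $P$ the $\Psi_l$ are independent with means $\gamma_l$. Thus $\var_Pf>0$, and also $|f|\le1$.

Fix $l$ and take $n=n_l$. Condition on a good outcome, including all observed and released values, and on all signs of levels other than $l$. The likelihood for the signs $\theta_{l,x}$ is proportional to $\prod_i\{1+\gamma_l\Psi_l(Y_i)\}$. So the values of $\Psi_l$ at the distinct released points are independent. They have mean $\gamma_l$ at copies of observed records and mean zero elsewhere.

Let $u\ge u_n$ be the fraction of released records that are not copies. Then
\[
Sf-Pf=X+s_l\gamma_l(V-\gamma_lu).
\]
Here $X$ is fixed by the conditioning, and $V=S\Psi_l-E(S\Psi_l)$ is a weighted sum of independent centred signs, independent of $s_l$. By \eqref{eq:width}, coverage requires
\begin{equation}\label{eq:small}
|V-\gamma_lu+s_lX/\gamma_l|\le h,\qquad h=L/(\gamma_l\sqrt n)\le\rho_l\gamma_lu .
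\end{equation}
Let $\omega^2=\var V$. There are three cases.
\begin{enumerate}
\item Suppose that $\omega\le h/\sqrt{\rho_l}$. For the value of $s_l$ with $s_lX\le0$, \eqref{eq:small} requires $V\ge(1-\rho_l)\gamma_lu$. By Chebyshev's inequality, \eqref{eq:small} has probability at most $1/2+\rho_l/(1-\rho_l)^2$.
\item Suppose that some weight in $V$ exceeds $h$. Given the other signs, at most one value of the corresponding sign satisfies \eqref{eq:small}. The probability is at most $(1+\gamma_l)/2$.
\item Otherwise $\omega>h/\sqrt{\rho_l}$ and every summand of $V$ is bounded by $2h$. The Berry--Esseen theorem bounds the probability by $Kh/\omega\le K\sqrt{\rho_l}$.
\end{enumerate}
So the coverage at sample size $n_l$, averaged over all the signs, is at most $1/2+o(1)$. By Fatou's lemma, there is a choice of signs for which its lower limit is at most $1/2$.
\end{proof}

\section{Example}\label{sec:ex}

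Consider records with several categorical variables, coded numerically, and $d$ continuous ones. Let $\mu$ be uniform over the categories, with density proportional to $\exp(-|y|^{1/2})$ for the continuous part. Assumption 1 then allows any population whose density is at most a constant multiple of this. The density need not be smooth, and it may vanish on arbitrary sets, so structural zeros are allowed.

Let $\F_i$ consist of the sums of at most $i$ functions of the form $p_1\cdot\chi(p_2)$. Here $p_1$ and $p_2$ are polynomials of degree at most $i$ in all the variables, and the coefficients of $p_1$ are bounded by $i$. The function $\chi$ is either the logistic function or the indicator of $(0,\infty)$. A monomial times $\chi(p_2)$ runs over a VC-subgraph class with a square-integrable envelope. Each $\F_i$ is contained in a multiple of the symmetric convex hull of finitely many such classes, and so is Donsker \cite[Chapters 2.6 and 2.10]{VW}.

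These classes contain all moments, all cell proportions, and the estimating functions for linear, logistic and quantile regression with any polynomial terms and interactions. Theorem \ref{thm:var} thus gives a single private release that is valid for each of these analyses whenever it is regular, however large $d$ is. In particular, the interaction between sex and marital status that the parametric synthesis in \cite{RND} lost is covered without being named in advance.

\section{Summary and future directions}\label{sec:sum}

A correct synthesis model is not needed for large-sample inference from synthetic data. For populations dominated by a reference distribution, a private release can reproduce regular analyses to first order. Some restriction on the analyses is unavoidable, and for smooth functions the Donsker threshold $t>d/2$ is exactly the right one.

The results have limitations. They concern simple random samples and complete synthesis, and they do not establish validity for existing methods such as sequential CART. The synthesis in Theorem \ref{thm:smooth}(a) solves a linear programme of size polynomial in $n$, for fixed $d$ and $t$. The general construction, however, rests on the minimax theorem. We do not know how to compute it efficiently, and we make no claim about the sample sizes at which it becomes accurate. Finally, outside the H\"older scale we have not characterised the classes for which private intervals can be valid one at a time.

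\appendix
\section{Appendix}

\subsection{Fluctuations of the heavy cells}

We use the notation $\pi_B$, $\xi_B$ and $D$ of Section \ref{sec:gen}.

\begin{lemma}\label{lem:multi}
Let $\alpha_B$ be linear functionals on $L^2(\mu)$ with $\sum_{\rm heavy}\pi_B\alpha_B(g)^2\le C\|g\|^2$ for all $g$. Then
\[
E\sup_{g\in\G}\Big|\sum_{\rm heavy}\xi_B\alpha_B(g)\Big|\le K\{C(1+ED)/n\}^{1/2}\,w(\G).
\]
\end{lemma}

\begin{proof}
The sum equals $(P_n-P)h_g$, where $h_g=\sum_{\rm heavy}\alpha_B(g)1_B$. By symmetrisation, the left side is at most $\sqrt{2\pi}\,E\sup_g|n^{-1}\sum_iN_ih_g(Y_i)|$, with independent standard Normal variables $N_i$. Given the data, this process is Gaussian with variance $n^{-1}P_nh_g^2\le n^{-1}(1+D)C\|g\|^2$. Apply Sudakov--Fernique and then Jensen's inequality.
\end{proof}

\subsection{Comparison with a sample from the reference distribution}

\begin{lemma}\label{lem:comp}
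Let $Z_1,\dots,Z_k$ be independent, with distributions satisfying $\sum\nu_i\le Ak\mu$. For a class $\G\subset L^2(\mu)$ for which the suprema are measurable,
\[
E\sup_{g\in\G}\Big|\sum_i\{g(Z_i)-\nu_ig\}\Big|\le K(1+A)\,k\,E\|\mu_k-\mu\|_\G .
\]
\end{lemma}

\begin{proof}
We may centre each $g$ so that $\mu g=0$. For a finite random collection of points $x$, write $\Phi=E\sup_g|\sum_xe_xg(x)|$, where the $e_x$ are independent fair signs. By Jensen's inequality, adding points cannot decrease $\Phi$. By symmetrisation, the left side of the lemma is at most twice the value of $\Phi$ for $Z_1,\dots,Z_k$.

Replace each $Z_i$ by a Poisson$(1)$ number of independent copies. Keeping only the first copy, if there is one, and applying Jensen's inequality shows that the new value of $\Phi$ is at least $1-e^{-1}$ times the old one. The points now form a Poisson process with intensity $\sum\nu_i$. Add an independent Poisson process to bring the intensity up to $Ak\mu$.

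We then have $N$ independent draws from $\mu$, where $N$ is Poisson with mean $Ak$. Splitting them into blocks of size at most $k$ bounds $\Phi$ by $E\lceil N/k\rceil\le1+A$ times its value for $k$ draws from $\mu$. By desymmetrisation \cite[Lemma 2.3.6]{VW}, that value is at most $2k\,E\|\mu_k-\mu\|_\G$.
\end{proof}

\end{document}
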